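\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Diophantine triples and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diophantine triples with product $k$ are described by the K3 surface
$X_k:(x^2-1)(y^2-1)(z^2-1)=k^2$. Kazalicki and Naskręcki attached to it an
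elliptic curve $E_k$, and expressed the second moment of the family $E_k$ over
$\Fp$ through the newform $\eta(2\tau)^4\eta(4\tau)^4\in S_4(\Gamma_0(8))$.

In this paper, we give a short proof of their formula. We show that a signed
count of the curves $y^2=x^3+ux^2+vx$ with trace $2a$ is an explicit multiple of
the number of representations of $p-a^2$ as a sum of three squares. The second
moment then becomes a sum over the representations of $p$ by four squares, which
Jacobi's product formulas evaluate. The argument needs no geometry of surfaces,
no Galois representations and no trace formula.

Finally, we recover the formula for $\#X_k(\Fp)$ by counting the roots of a
quadratic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Distinct non-zero elements $a_1,\dots,a_m$ of a field form a Diophantine
$m$-tuple if $a_ia_j+1$ is a square whenever $i\ne j$. Fermat's $\{1,3,8,120\}$
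is the best known example, and we refer to \cite{Duj16} for the history of the
subject. Over finite fields, triples and quadruples were counted by Dujella and
Kazalicki \cite{DK21}.

A triple with product $k$ gives a point on the surface
\[
X_k:(x^2-1)(y^2-1)(z^2-1)=k^2,
\]
whose coordinates are square roots of the three numbers $a_ia_j+1$. Kazalicki and
Naskręcki \cite{KN22} related this surface to the square of the elliptic curve
\[
E_k: y^2=x\bigl(x^2+2(1+k^2)^2x+k^2(1+k^2)^3\bigr).
\]
For an odd prime $p$ and $k\in\Fp$ with $k^2\notin\{-1,0\}$, put
$a_{k,p}=p+1-\#E_k(\Fp)$. Let
\[
f(\tau)=\eta(2\tau)^4\eta(4\tau)^4=\sum_{n\ge1}c_f(n)q^n
=q-4q^3-2q^5+24q^7-\cdots,\qquad q=e^{2\pi i\tau},
\]
be the newform that spans $S_4(\Gamma_0(8))$. Here
$\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. Our objective is a simple proof of the
following result, which is Theorem 1.2 of \cite{KN22}.

\begin{theorem}[Kazalicki--Naskręcki]\label{thm:main}
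For every odd prime $p$,
\[
\sum_{\substack{k\in\Fp\\ k^2\notin\{-1,0\}}}a_{k,p}^2
=p^2-3p-2\left(\frac{-1}{p}\right)p-2-c_f(p).
\]
\end{theorem}

\begin{remark}
Together with the Sato--Tate law for $f$, this formula implies Miller's Bias
conjecture \cite{Mil02} for the family $E_k$, as shown in \cite{KN22}. For recent
work on the conjecture see \cite{KZ26}, which treats the Legendre family, and
\cite{CIMP26}, which treats general families assuming the generalized Sato--Tate
conjecture.
\end{remark}

The original proof counts the points of the threefold swept out by the $X_k$
along two different fibrations. It uses a correspondence between $X_k$ and a
Kummer surface, good reduction of elliptic surfaces and a computation of local
monodromy to compare $E_k$ with a modular family. The form $f$ then enters through
Deligne's theorem \cite{Del71}.

We work with $E_k$ directly. In Section \ref{sec:curves} we count the curves
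$y^2=x^3+ux^2+vx$ over $\Fp$ of trace $2a$, each with the sign
$\bigl(\frac{v(u^2-4v)}{p}\bigr)$. The answer is an explicit multiple of the number
of ways to write $p-a^2$ as a sum of three squares (Proposition \ref{prop:key}).
In Section \ref{sec:moment} we sum over $a$ and obtain a sum over the solutions of
$p=x_1^2+x_2^2+x_3^2+x_4^2$, which we identify with $c_f(p)$. Beyond basic facts
on elliptic curves, we quote three classical results: Deuring's count of curves
with a given endomorphism ring, Gauss's three squares theorem, and two product
formulas of Jacobi. We never use that $f$ is a modular form.

Computing moments from Deuring's theorem is an idea of Birch \cite{Bir68}. The
closest precedent for our argument is the work of Ahlgren and Ono \cite{AO00}, who
obtained the same form $f$ from a related character sum by means of Schoof's
counts of elliptic curves \cite{Sch87}. In those papers, and in the general
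results of Kaplan and Petrow \cite{KP17}, the resulting sums of class numbers are
evaluated by the Eichler--Selberg trace formula. Our observation is that the sign
above produces exactly the combination of class numbers that occurs in Gauss's
theorem, so the trace formula can be dispensed with. The unsigned count of the
models $y^2=x^3+ux^2+vx$ is used by Brown et al.\ \cite{BCF08}, and the study of
the numbers $c_f(n)$ through sums of four squares goes back to Glaisher
\cite{Gla05}.

Section \ref{sec:K3} is not needed for Theorem \ref{thm:main}. There we reprove,
by character sums, two further results of \cite{KN22}: the formula for
$\#X_k(\Fp)$ and the second moment of their auxiliary family $F_k$.

\section{Counting curves with a point of order two}\label{sec:curves}

In this section, we relate traces of Frobenius to sums of three squares.
Throughout, $p$ is an odd prime, $\phi$ is the Legendre symbol modulo $p$ (with
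$\phi(0)=0$), and $\eps=\phi(-1)$. Recall that for $\alpha,\beta\in\Fp$
\begin{equation}\label{eq:quad}
\sum_{t\in\Fp}\phi\bigl((t+\alpha)(t+\beta)\bigr)=
\begin{cases}p-1,&\alpha=\beta,\\ -1,&\alpha\ne\beta.\end{cases}
\end{equation}

\subsection{The family $C_{u,v}$}
For $u,v\in\Fp$ let $C_{u,v}:y^2=x^3+ux^2+vx$, and put
\[
\delta=u^2-4v,\qquad w(u,v)=\phi(v\delta),\qquad
T(u,v)=-\sum_{x\in\Fp^\times}\phi\Bigl(x+u+\frac vx\Bigr).
\]
We call the pair $(u,v)$ \emph{smooth} if $v\delta\ne0$. In that case $C_{u,v}$ is
an elliptic curve with $p+1-T(u,v)$ rational points. The point $(0,0)$ has order
two, and all of the $2$-torsion is rational if and only if $\phi(\delta)=1$. The
next lemma records standard properties of the $2$-isogeny with kernel
$\langle(0,0)\rangle$.

\begin{lemma}\label{lem:isogeny}
\begin{enumerate}
\item[a)] The map $(u,v)\mapsto(-2u,\delta)$ permutes the smooth pairs, preserves
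$T$, and interchanges $\phi(v)$ and $\phi(\delta)$.
\item[b)] For a smooth pair, $\#C_{u,v}(\Fp)\equiv2\pmod4$ if and only if
$\phi(v)=\phi(\delta)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The map sends $(v,\delta)$ to $(\delta,16v)$, and its square is
$(u,v)\mapsto(4u,16v)$. The equation $x+u+v/x=z$ has $1+\phi(z^2-2uz+\delta)$
solutions $x$. Multiplying by $\phi(z)$ and summing over $z$ gives
$T(u,v)=T(-2u,\delta)$.

b) If $\phi(\delta)=1$, then $4$ divides $\#C_{u,v}(\Fp)$. By a), the same is true
if $\phi(v)=1$. If $\phi(v)=\phi(\delta)=-1$, then each term of the sum defining
$T$ is $\pm1$, and the fixed point free involution $x\mapsto v/x$ arranges the
terms in equal pairs. Hence $T(u,v)\equiv p-1\pmod4$.
\end{proof}

\subsection{Correspondence between traces and sums of three squares}
For an imaginary quadratic order $\OO$, let $h(\OO)$ be its class number. For a
positive integer $N\equiv0,3\pmod4$, the Hurwitz class number is
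\[
H(N)=\sum_{\OO}\frac{2h(\OO)}{\#\OO^\times},
\]
where $\OO$ runs over the orders containing the order of discriminant $-N$. For
all other $N>0$ we put $H(N)=0$. Let $r_3(n)$ be the number of points of $\ZZ^3$
with $x^2+y^2+z^2=n$. Isomorphisms and endomorphisms of curves are always taken
over $\Fp$. We need the following two results.

\begin{theorem}[Deuring {\cite{Deu41}}; see {\cite[Ch.~4]{Wat69}},
{\cite[\S4]{Sch87}}]\label{thm:deuring}
Let $p>3$, let $s$ be an integer with $s^2<4p$, and let $\pi$ be a root of
$X^2-sX+p$. If $E/\Fp$ has trace $s$, then $\End(E)$ is an order of $\QQ(\pi)$
containing the Frobenius $\pi$. Each order $\OO$ containing $\pi$ occurs for
exactly $h(\OO)$ isomorphism classes of curves of trace $s$.
\end{theorem}

\begin{theorem}[Gauss; see {\cite{Mor17}}]\label{thm:gauss}
For $n\ge1$ we have $r_3(n)=12\bigl(H(4n)-2H(n)\bigr)$.
\end{theorem}

\begin{remark}
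Gauss's theorem is often stated in four cases: $r_3(n)$ equals $12H(4n)$ if
$n\equiv1,2\pmod4$, $24H(n)$ if $n\equiv3\pmod8$, $0$ if $n\equiv7\pmod8$, and
$r_3(n/4)$ if $4\mid n$. The two forms agree because, for $n\equiv0,3\pmod4$, the
class number formula for orders \cite[Cor.~7.28]{Cox89} gives
$H(4n)-H(n)=\bigl(2-(\frac{-n}{2})\bigr)\bigl(H(n)-H(n/4)\bigr)$.
\end{remark}

Put $\kappa(n)=1$ if $n\equiv1,2\pmod4$, and $\kappa(n)=-3$ if $n\equiv0,3\pmod4$.
The main result of this section is the following.

\begin{proposition}\label{prop:key}
Let $p>3$, let $a$ be an integer with $n=p-a^2>0$, and let $\mathcal S$ be the set
of smooth pairs with $T(u,v)=2a$. Then
\[
\sum_{(u,v)\in\mathcal S}w(u,v)=\frac{p-1}{24}\,\kappa(n)\,r_3(n).
\]
\end{proposition}

\begin{proof}
A curve $E$ of trace $2a$ has $p+1-2a=n+(a-1)^2$ rational points. This number is
even, and it is divisible by $4$ exactly when $n\equiv0,3\pmod4$. Thus $E$ has
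$m=1$ or $m=3$ rational points of order two. Let $N_m$ be the number of
isomorphism classes of each kind, counted with weight $1/\#\Aut(E)$.

The order $\ZZ[\pi]$ has discriminant $-4n$. We have $m=3$ if and only if $\pi-1$
kills $E[2]$, that is, $(\pi-1)/2\in\End(E)$. The number $(\pi-1)/2$ has trace
$a-1$ and norm $(p+1-2a)/4$. So it is integral exactly when $n\equiv0,3\pmod4$, and
then it generates the order of discriminant $-n$. Theorem \ref{thm:deuring} gives
$N_1+N_3=H(4n)/2$ and $N_3=H(n)/2$, and Theorem \ref{thm:gauss} becomes
\begin{equation}\label{eq:N}
r_3(n)=24(N_1-N_3).
\end{equation}

Next, fix a model $y^2=g(x)$ of $E$ with $g$ a monic cubic. All such models have
the form $y^2=\mu^{-6}g(\mu^2x+r)$ with $(\mu,r)\in\Fp^\times\times\Fp$, and each
is obtained $\#\Aut(E)$ times. The model is some $C_{u,v}$ precisely when
$g(r)=0$. Hence $E$ accounts for $(p-1)m/\#\Aut(E)$ elements of $\mathcal S$.
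Therefore
\[
\#\mathcal S=(p-1)(N_1+3N_3),
\]
and $\phi(\delta)=-1$ holds for $(p-1)N_1$ elements of $\mathcal S$. By Lemma
\ref{lem:isogeny} a), $\phi(v)=-1$ holds for $(p-1)N_1$ elements as well.

If $n\equiv1,2\pmod4$, then $N_3=0$, so $\phi(v)=\phi(\delta)=-1$ on all of
$\mathcal S$ and the sum is $(p-1)N_1$. If $n\equiv0,3\pmod4$, then the two
conditions exclude each other by Lemma \ref{lem:isogeny} b). So $w=-1$ for exactly
$2(p-1)N_1$ pairs, and the sum is
\[
(p-1)(N_1+3N_3-4N_1)=-3(p-1)(N_1-N_3).
\]
In both cases the claim follows from \eqref{eq:N}.
\end{proof}

\section{Second moment of the family $E_k$}\label{sec:moment}

In this section, we write $c_f(p)$ as a sum over four squares and deduce Theorem
\ref{thm:main} from Proposition \ref{prop:key}.

\subsection{Fourier coefficients of $f$}
Let $\chi$ be the non-trivial character modulo $4$. We use Jacobi's formulas
\cite[Thms.~352 and 357]{HW79}
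\[
\theta(q):=\sum_{m\in\ZZ}q^{m^2}=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1})^2,
\qquad
\sum_{m\in\ZZ}\chi(m)\,m\,q^{m^2/2}=2\eta(4\tau)^3 .
\]
For $x\in\ZZ^4$ write $|x|^2=x_1^2+x_2^2+x_3^2+x_4^2$, and let
\[
\Lambda=\{x\in\ZZ^4: x_1\not\equiv x_2\equiv x_3\equiv x_4\pmod 2\}.
\]

\begin{lemma}\label{lem:theta}
We have $\displaystyle\sum_{x\in\Lambda}(x_1^2-x_2^2)\,q^{|x|^2}=2f(\tau)$.
\end{lemma}

\begin{proof}
Let $S=\sum(x_1^2-x_2^2)q^{x_1^2+x_2^2}$, summed over odd $x_1$ and even $x_2$.
With the parities reversed, the sum is $-S$. As $(x_1,x_2)$ runs over the pairs of
opposite parity, $(m,n)=(x_1+x_2,x_1-x_2)$ runs over the pairs of odd integers.
Moreover, $\chi(mn)=\chi(x_1^2-x_2^2)$ is $1$ for odd $x_1$ and $-1$ for even
$x_1$. Hence
\[
2S=\sum_{m,n\in\ZZ}\chi(mn)\,mn\,q^{(m^2+n^2)/2}=4\eta(4\tau)^6 .
\]
Let $\theta_0$ and $\theta_1$ be the parts of $\theta(q)$ with $m$ even and $m$
odd. The sum in the lemma is $S\theta_0^2-S\theta_1^2=S\,\theta(q)\theta(-q)$, and
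\[
\theta(q)\theta(-q)=\prod_{n\ge1}(1-q^{2n})^2(1-q^{4n-2})^2
=\frac{\eta(2\tau)^4}{\eta(4\tau)^2}.\qedhere
\]
\end{proof}

\subsection{Summation over the family}
We evaluate the second moment of $C_{u,v}$, first with the sign $w$ and then
without it.

\begin{proposition}\label{prop:signed}
For $p>3$ we have
$\displaystyle\sum_{u,v\in\Fp}w(u,v)\,T(u,v)^2=-(p-1)\,c_f(p)$.
\end{proposition}

\begin{proof}
Only smooth pairs contribute. For these, $T=2a$ with $a^2<p$ by Hasse's bound. By
Proposition \ref{prop:key}, the sum equals
\[
\frac{p-1}{24}\sum_{a^2<p}4a^2\,\kappa(p-a^2)\,r_3(p-a^2)
=\frac{p-1}{6}\sum_{\substack{x\in\ZZ^4\\|x|^2=p}}\kappa(x_2^2+x_3^2+x_4^2)\,x_1^2 .
\]
Since $p$ is odd, exactly one coordinate $x_i$ differs in parity from the other
three. The factor $\kappa$ is $-3$ if $i=1$, and $1$ otherwise. Interchanging $x_1$
and $x_i$ moves $x$ into $\Lambda$, so the last sum is
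\[
\sum_{\substack{x\in\Lambda\\|x|^2=p}}(-3x_1^2+x_2^2+x_3^2+x_4^2)
=-3\sum_{\substack{x\in\Lambda\\|x|^2=p}}(x_1^2-x_2^2)=-6c_f(p),
\]
by the symmetry in $x_2,x_3,x_4$ and Lemma \ref{lem:theta}.
\end{proof}

\begin{lemma}\label{lem:plain}
We have
\[
\sum_{v\in\Fp}T(u,v)^2=
\begin{cases}p(p-2-\eps),&u\ne0,\\ p(p-1)(1+\eps),&u=0.\end{cases}
\]
\end{lemma}

\begin{proof}
The sum is $\sum_{x,y}\phi(xy)\sum_v\phi\bigl((v+x^2+ux)(v+y^2+uy)\bigr)$. By
\eqref{eq:quad} and $\sum_{x,y}\phi(xy)=0$, this is $p$ times the sum of $\phi(xy)$
over the union of the lines $x=y$ and $x+y=-u$. The first line contributes $p-1$.
The second contributes $-\eps$ if $u\ne0$, and $(p-1)\eps$ if $u=0$. At their
common point, $\phi(xy)=\phi(u^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=3$, both curves $E_{\pm1}$ are $y^2=x^3+2x^2+2x$, which has two points, and
both sides equal $8$. Let $p>3$. For $\mu\ne0$ we have
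\begin{equation}\label{eq:scale}
T(\mu u,\mu^2v)=\phi(\mu)T(u,v),\qquad w(\mu u,\mu^2v)=w(u,v).
\end{equation}
Taking $\mu=(1+k^2)^2$ gives $a_{k,p}=T(2,t)$ with $t=k^2/(1+k^2)\notin\{0,1\}$.
Since $k^2=t/(1-t)$, each $t\notin\{0,1\}$ comes from
$1+\phi(t(1-t))=1+w(2,t)$ values of $k$. For $t=0$ and $t=1$ the cubic is
$x^2(x+2)$ or $x(x+1)^2$, so $w(2,t)=0$ and $T(2,t)^2=1$. By Lemma
\ref{lem:plain},
\begin{equation}\label{eq:split}
\sum_{k^2\notin\{-1,0\}}a_{k,p}^2=p(p-2-\eps)-2+W,\qquad
W=\sum_{t\in\Fp}w(2,t)\,T(2,t)^2 .
\end{equation}
By \eqref{eq:scale}, each $u\ne0$ contributes $W$ to the sum in Proposition
\ref{prop:signed}. Since $w(0,v)=\eps$ for $v\ne0$ and $T(0,0)=0$, Lemma
\ref{lem:plain} shows that $u=0$ contributes $p(p-1)(1+\eps)$. Thus
$W=-c_f(p)-p(1+\eps)$, and substituting in \eqref{eq:split} proves the theorem.
\end{proof}

\section{Counting points in $X_k(\Fp)$}\label{sec:K3}

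In this section, we return to the surface $X_k$. Again $p$ is any odd prime. We
write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. For
$\lambda\in\Fp^\times$ put
\[
K(\lambda)=\sum_{\substack{A,B,C\in\Fp^\times\\ ABC=\lambda}}
\phi\bigl((1+A)(1+B)(1+C)\bigr).
\]
The following lemma is a known finite field analogue of Clausen's formula, cf.\
\cite{GS86,Ono98,AOP02}. We include a direct proof. The substitution $x=sy$ in it
is the elliptic parameter on the Kummer surface that is used in \cite{KN22}.

\begin{lemma}\label{lem:clausen}
If $(u,v)$ is smooth, then
$T(u,v)^2=\phi(\delta)K(4v/\delta)+p+\eps p\,[u=0]$.
\end{lemma}

\begin{proof}
Let $g(x)=x+u+v/x$. For $x,y\ne0$, the value $\phi(g(x)g(y))$ is the sum of
$\phi(r)$ over all $r\in\Fp^\times$ with $g(x)=rg(y)$. Setting $x=sy$, we get
$T(u,v)^2=\sum_{r,s\ne0}\phi(r)\nu(r,s)$, where $\nu(r,s)$ is the number of
non-zero roots $y$ of
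\[
(s-r)y^2+u(1-r)y+v(s^{-1}-r)=0 .
\]
The discriminant of this equation is $D=r(\delta R+4vS)$, where $R=r+r^{-1}-2$ and
$S=s+s^{-1}-2$. According to which coefficients vanish, we find
\[
\nu(r,s)=1+\phi(D)-[s=r]-[s=r^{-1}]+p\,[\text{all three coefficients vanish}].
\]
The last event occurs only for $r=s=1$ and, when $u=0$, for $r=s=-1$. Hence
\[
T(u,v)^2-p-\eps p\,[u=0]=\sum_{r,s\ne0}\phi(\delta R+4vS).
\]
Each $R\in\Fp$ comes from $1+\phi(R(R+4))$ values of $r$, and likewise for $S$. The
sum of $\phi(\delta R+4vS)$ over either variable is zero, so only the product of
the two characters contributes. After replacing $(R,S)$ by $(4R,4S)$, the right
side becomes
\[
\phi(\delta)\sum_{R,S\in\Fp}\phi\bigl(RS(R+1)(S+1)(R+\lambda S)\bigr),
\qquad\lambda=4v/\delta .
\]
The substitution $(A,B,C)=(R,1/S,\lambda S/R)$ identifies this sum with
$K(\lambda)$.
\end{proof}

\begin{theorem}[\cite{KN22}]\label{thm:Xk}
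For $k\in\Fp^\times$ we have
\[
\#X_k(\Fp)=p^2-5p+7+
\begin{cases}
\phi(k^2+1)(a_{k,p}^2-p),&k^2\ne-1,\\
T(0,-1)^2-2p,&k^2=-1,
\end{cases}
\]
where $T(0,-1)$ is the trace of the curve $y^2=x^3-x$.
\end{theorem}

\begin{proof}
The equation $x^2-1=A$ has $1+\phi(1+A)$ solutions, and
$\sum_{A\ne0}\phi(1+A)=-1$. Expanding the product of three such factors and summing
over $ABC=k^2$ gives
\[
\#X_k(\Fp)=(p-1)^2-3(p-1)+3+K(k^2).
\]
If $k^2\ne-1$, then Lemma \ref{lem:clausen} for the pair $(2,k^2/(1+k^2))$ gives
\begin{equation}\label{eq:K}
K(k^2)=\phi(k^2+1)(a_{k,p}^2-p).
\end{equation}
If $k^2=-1$, then $\eps=1$, and we apply the lemma to the pair $(0,-1)$.
\end{proof}

Finally, for $k\notin\{-1,0,1\}$ let $b_{k,p}$ be the trace of the curve
\[
F_k:y^2=x\bigl(x-(k-1)^2\bigr)\bigl(x-(k+1)^2\bigr).
\]

\begin{corollary}[\cite{KN22}]
For every odd prime $p$,
\[
\sum_{k\notin\{-1,0,1\}}b_{k,p}^2=p^2-3p-4-c_f(p).
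\]
\end{corollary}

\begin{proof}
Here $u=-2(k^2+1)$, $v=(k^2-1)^2$ and $\delta=16k^2$. Lemma \ref{lem:clausen} gives
$b_{k,p}^2=K(\mu^2)+p+p\,[k^2=-1]$, where $\mu=(k^2-1)/(2k)$. Each $\mu\ne0$ comes
from $1+\phi(\mu^2+1)$ values of $k$. By \eqref{eq:K}, the sum is therefore
\[
p(p-3)+p(1+\eps)+\sum_{\mu\ne0}K(\mu^2)
+\sum_{\mu^2\notin\{-1,0\}}(a_{\mu,p}^2-p).
\]
The last sum has $p-2-\eps$ terms, so it equals $-c_f(p)-p(1+\eps)-2$ by Theorem
\ref{thm:main}. It remains to note that
\[
\sum_{\mu\ne0}K(\mu^2)=\sum_{\lambda\ne0}(1+\phi(\lambda))K(\lambda)
=\Bigl(\sum_{A\ne0}\phi(1+A)\Bigr)^3+\Bigl(\sum_{A\ne0}\phi(A(1+A))\Bigr)^3=-2.
\qedhere
\]
\end{proof}

\end{document}
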